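\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathbf d}
\newcommand{\nn}{\mathbf n}
\newcommand{\qq}{\mathfrak q}
\newcommand{\slo}[1]{{\rm sl}_{#1}(F)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Images in matrix algebras of prime size]{Images of multilinear polynomials in matrix algebras of prime size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification} (2020). 16R99, 16S50, 13D40}
\keywords{Multilinear polynomial, L'vov-Kaplansky conjecture, nonderogatory matrix, Hilbert series.}

\begin{document}

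\begin{abstract}
Let $F$ be an algebraically closed field, let $p$ be an odd prime, and let $f$ be a multilinear polynomial of arbitrary degree that takes a nonscalar value in $M_p(F)$. We prove that in characteristic $p$ the image of $f$ contains every nonderogatory matrix from its linear span. In characteristic $0$ the same holds up to adding scalar matrices, provided that $f$ has rational coefficients. We then prove the L'vov-Kaplansky conjecture for $3\times3$ matrices over algebraically closed fields of characteristic $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field. A \emph{multilinear polynomial} of degree $m$ is an element
\[
f=\sum_{\pi\in S_m}\lambda_\pi X_{\pi(1)}\cdots X_{\pi(m)},\qquad \lambda_\pi\in F,
\]
of the free algebra. The matrices $f(u_1,\ldots,u_m)$ with $u_j\in M_n(F)$ are its \emph{values}, and they form its \emph{image} $f(M_n(F))$. We call $f$ \emph{noncentral} on $M_n(F)$ if it has a nonscalar value. According to the L'vov-Kaplansky conjecture, the image is always a vector space. For noncentral $f$ and $n\ge3$ this means that it is either $M_n(F)$ or the space $\slo{n}$ of trace zero matrices. A survey of the subject is given in \cite{KMRY}.

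Much is known when $n$ is large compared with $m$. Vitas \cite{V1} showed that, over an infinite field, each trace zero matrix becomes a value of a given $f\ne0$ after it is padded with enough zeros. He recently proved the conjecture over $\C$ for all $n$ above a bound depending on $m$ \cite{V3}. The case $m=3$ is also settled \cite{DK,V2}.

Far less is known when $n$ is fixed and $m$ is arbitrary. Here $f$ may vanish on all smaller matrix algebras, so one cannot reduce to diagonal blocks. Kanel-Belov, Malev, and Rowen settled $n=2$ over quadratically closed fields \cite{KMR1}, and obtained a list of possible images for $n=3$ \cite{KMR2}. In \cite{KMR3} they proved that the image of a noncentral polynomial has dimension at least $n^2-n+2$ for $n\geq4$, and at least $n^2-n+3$ if $n\ge5$ is not divisible by the characteristic. These bounds guarantee only two or three free parameters among the $n$ eigenvalues of a value.

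Our main theorem shows that for prime $n$ the eigenvalues can be prescribed exactly, in every degree. Recall that a matrix is \emph{nonderogatory} if its minimal and characteristic polynomials coincide. Every matrix with distinct eigenvalues is nonderogatory, and the derogatory matrices form a closed subset of codimension three in $M_n(F)$.

\begin{theorem}\label{main}
Let $F$ be an algebraically closed field, let $p$ be an odd prime, and let $f$ be a multilinear polynomial that is noncentral on $M_p(F)$.
\begin{enumerate}
\item[(a)] If $F$ has characteristic $p$, then $f(M_p(F))$ contains every nonderogatory matrix from its linear span.
\item[(b)] Let $F$ have characteristic $0$, and let the coefficients of $f$ lie in a subfield $F_0$ over which $1+T+\cdots+T^{p-1}$ is irreducible, for example in $\mathbb Q$. Then for every nonderogatory $a\in M_p(F)$ there exists a $\lambda\in F$ such that $a+\lambda I\in f(M_p(F))$. In particular, if all values of $f$ have trace zero, then every nonderogatory trace zero matrix is a value of $f$.
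\end{enumerate}
\end{theorem}

For $p=3$ we can also treat the derogatory matrices. As far as we know, the next theorem is the first instance of the conjecture that covers all degrees for some $n\geq3$.

\begin{theorem}\label{three}
Let $F$ be an algebraically closed field of characteristic $3$. The image of every multilinear polynomial in $M_3(F)$ is a vector space.
\end{theorem}

In this characteristic, \cite{KMR2} gives the density of the image in its span. The question whether $I$ and $I+e_{12}$ are values is explicitly left open there. In the other characteristics we obtain, for $n=3$ and in every degree, the inclusion that appears in Mesyan's conjecture \cite{Me}, under a condition on the coefficients.

\begin{theorem}\label{real}
Let $F$ be an algebraically closed field of characteristic different from $3$, and let $f$ be a multilinear polynomial that is noncentral on $M_3(F)$. If the coefficients of $f$ lie in a subfield $F_0$ containing no primitive cube root of unity, for example in $\mathbb R\subseteq\C$, then $\slo{3}\subseteq f(M_3(F))$.
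\end{theorem}

If all values of $f$ have trace zero, Theorem \ref{real} can already be extracted from the results and remarks in \cite{KMR2}. It is new for the remaining polynomials.

These results do not settle the conjecture for $M_3(\C)$, or for any $n\ge4$. For $p\ge5$ the derogatory matrices are beyond our method. We also do not know how to control $\lambda$ in Theorem \ref{main}(b), or how to remove the assumptions on the coefficients. We leave these as open problems.

Section \ref{s2} introduces substitutions that are homogeneous for the cyclic grading of $M_p(F)$. Their use goes back to \cite{KMR2,KMR3}, and they were studied further in \cite{CM,GM}. The new step is to prescribe all coefficients of the characteristic polynomial except the last one on an irreducible variety of substitutions that is invariant under the cyclic shift. The invariance then lets us correct the determinant by changing a single argument. To find such a variety we use a trace formula for graded modules, proved in Section \ref{s3}. It is an algebraic version of the Lefschetz fixed point formula, and we apply it in the manner of the congruences for periodic maps of Atiyah and Bott \cite{AB}. Theorem \ref{main} is proved in Section \ref{s4}, and the other two theorems in Section \ref{s5}.

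\section{Graded substitutions}\label{s2}

From now on $F$ is algebraically closed, $p$ is an odd prime, $A=M_p(F)$, and $f$ is a multilinear polynomial of degree $m$ that is noncentral on $A$. The set $f(A)$ is closed under conjugation and under multiplication by scalars. By \cite[Lemma 5]{KMR1}, it contains the matrix unit $e_{12}$, and its span is $\slo{p}$ or $A$. For $b\in A$ and $u=(u_1,\ldots,u_m)\in A^m$ we have
\begin{equation}\label{leibniz}
[b,f(u)]=\sum_{j=1}^m f(u_1,\ldots,[b,u_j],\ldots,u_m).
\end{equation}

Matrix indices are read modulo $p$. For $d\in\Z/p\Z$ let $A_d$ be the span of the matrices $e_{i,i+d}$. These spaces form a grading of $A$, and $A_0$ consists of the diagonal matrices. The inner automorphism
\[
\sigma\colon A\to A,\qquad \sigma(e_{ij})=e_{i+1,j+1},
\]
has order $p$ and preserves the grading. The diagonal matrices that it fixes are the scalar ones.

For $\dd=(d_1,\ldots,d_m)\in(\Z/p\Z)^m$ put
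\[
|\dd|=d_1+\cdots+d_m,\qquad U_\dd=A_{d_1}\times\cdots\times A_{d_m},
\]
and let $W_\dd\subseteq A_{|\dd|}$ be the span of $f(U_\dd)$. The span of $f(A)$ is the sum of all $W_\dd$. We let $\sigma$ act on $U_\dd$ componentwise, so that $f(\sigma u)=\sigma f(u)$.

Once $\dd$ is fixed, $R$ denotes the algebra of polynomial functions on $U_\dd$. It is $\Z^m$-graded by the degrees in the $m$ arguments, and it has the automorphism $\sigma^*$ given by $(\sigma^*r)(u)=r(\sigma u)$. The entries of $f(u)$ are multilinear forms, i.e., elements of degree $(1,\ldots,1)$. Factors of a homogeneous element are homogeneous. Hence \emph{the irreducible factors of a nonzero multilinear form depend on pairwise disjoint sets of arguments}. In particular, such a form is squarefree.

We will mostly work with matrices of the form
\[
x=\sum_i D_ie_{ii}+\sum_i w_ie_{i,i+1}.
\]
Their characteristic polynomial is
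\begin{equation}\label{charpoly}
\det(TI-x)=\prod_i(T-D_i)-\prod_i w_i .
\end{equation}
If at most one $w_i$ is zero, then $x-\lambda I$ has a nonzero minor of size $p-1$ for every $\lambda$, so $x$ is nonderogatory. Recall also that nonderogatory matrices with equal characteristic polynomials are similar.

The following lemma is proved in \cite{KMR3} for $c\neq0$, and in \cite{KMR2} for $p=3$.

\begin{lemma}\label{kummer}
Every nonderogatory matrix with characteristic polynomial of the form $T^p-c$ is a value of $f$.
\end{lemma}

\begin{proof}
Choose $\dd$ with $|\dd|=1$ and $W_\dd\ne0$. The space $W_\dd$ is invariant under conjugation by diagonal matrices, so it contains some $e_{i,i+1}$. Since it is also invariant under $\sigma$, it equals $A_1$. Therefore $f=\sum_i w_ie_{i,i+1}$ on $U_\dd$, where the $w_i$ are linearly independent multilinear forms and $\sigma^*w_{i+1}=w_i$. Evaluating at a point where all $w_i$ are nonzero, and rescaling, we obtain the lemma for $c\neq0$.

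As $\sigma^*w_1$ is not proportional to $w_1$, some irreducible factor $P$ of $w_1$ is not proportional to $\sigma^*P$. Since $p$ is prime, the forms $(\sigma^*)^iP$, $0\le i<p$, are pairwise nonproportional. The only irreducible factor of $w_{1-i}$ that involves the arguments of $P$ is $(\sigma^*)^iP$. Thus $P$ divides no $w_i$ other than $w_1$. Hence there is a point at which $w_1$ vanishes and the other $w_i$ do not. The corresponding value is nilpotent and nonderogatory.
\end{proof}

The next lemma explains why we look for invariant subvarieties.

\begin{lemma}\label{completion}
Let $|\dd|=0$ and let $Y\subseteq U_\dd$ be an irreducible closed $\sigma$-invariant subset with $f(Y)\not\subseteq FI$. Then $Y$ has a dense open subset $Y'$ with the following property. If $u\in Y'$ and $a$ is a nonderogatory matrix whose characteristic polynomial differs from that of $f(u)$ by a nonzero constant, then $a$ is a value of $f$.
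\end{lemma}

\begin{proof}
Write $f=\sum_iD_ie_{ii}$ on $U_\dd$. If $D_1=D_2$ on $Y$, then by invariance all $D_i$ coincide on $Y$, contrary to our assumption. So
\[
[e_{12},f(u)]=(D_2(u)-D_1(u))e_{12}
\]
is nonzero for some $u\in Y$. By \eqref{leibniz}, there exists a $j$ such that in
\[
f(u_1,\ldots,u_{j-1},v,u_{j+1},\ldots,u_m)=\sum_iw_i(u,v)e_{i,i+1},\qquad v\in A_{d_j+1},
\]
the function $w_1$ does not vanish identically on $Y\times A_{d_j+1}$. This variety is irreducible and $\sigma$-invariant, and $\sigma$ permutes the $w_i$ cyclically. Therefore $\prod_iw_i$ does not vanish identically on it.

Let $Y'$ be the set of all $u\in Y$ such that $\prod_iw_i(u,v)\neq0$ for some $v$. It is open and nonempty. For such $u$ and $v$, and for $\varepsilon\neq0$, the value
\[
f(u_1,\ldots,u_j+\varepsilon v,\ldots,u_m)=f(u)+\varepsilon\sum_iw_i(u,v)e_{i,i+1}
\]
is nonderogatory. By \eqref{charpoly}, its characteristic polynomial is that of $f(u)$ minus $\varepsilon^p\prod_iw_i(u,v)$, and this constant can be any nonzero scalar.
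\end{proof}

\section{A trace formula}\label{s3}

Fix $\dd$. We adjoin to $R$ a variable $z$ of degree $(1,\ldots,1)$, and set $\sigma^*z=z$. By an \emph{equivariant module} we mean a finitely generated $\Z^m$-graded $R[z]$-module $M$ together with a degree-preserving $F$-linear map $\sigma^*\colon M\to M$ such that $(\sigma^*)^p=1$ and $\sigma^*(rx)=\sigma^*(r)\sigma^*(x)$ for $r\in R[z]$, $x\in M$. To such a module we attach the formal Laurent series
\[
H_M=\sum_{\nn\in\Z^m}\tr(\sigma^*|_{M_\nn})\,L_1^{n_1}\cdots L_m^{n_m}
\]
with coefficients in $F$. It is additive in exact sequences. In characteristic $0$ its coefficients lie in $\Z[\zeta]$, where $\zeta$ is a primitive $p$th root of unity.

The map $\sigma^*$ permutes the monomials in the matrix entries, so its traces on $R$ count the fixed monomials. This gives
\begin{equation}\label{HR}
H_R=\prod_{j=1}^m\frac1{1-L_j^p},\qquad H_{R[z]}=\frac{H_R}{1-L_1\cdots L_m}.
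\end{equation}
If $zM=0$, then $M$ is finitely generated over $R$, and we define
\[
K_M=H_M\prod_{j=1}^m(1-L_j^p).
\]
This is an equivariant form of the $K$-polynomial of \cite[Chapter 8]{MS}.

\begin{lemma}\label{trace}
Let $M$ be an equivariant module with $zM=0$. Then $K_M$ is a Laurent polynomial. Further, let $S$ be a commutative $F$-algebra, and let $u_j\in A_{d_j}\otimes S$ satisfy $\sigma u_j=\lambda_ju_j$ with $\lambda_j\in S$ invertible, $j=1,\ldots,m$. If $\phi\in R$ annihilates $M$, then
\[
K_M(\lambda_1^{-1},\ldots,\lambda_m^{-1})\,\phi(u)=0 .
\]
\end{lemma}

\begin{proof}
Take a finite resolution $(C_\bullet,\delta)$ of $M$ by graded free $R$-modules of finite rank. By the comparison theorem, $\sigma^*$ lifts to a degree-preserving chain map $\tau\colon C_\bullet\to C_\bullet$ with $\tau(rx)=\sigma^*(r)\tau(x)$. Choose a homogeneous basis $\mathcal B_i$ of each $C_i$. For $b\in\mathcal B_i$, the coefficient $t_b$ of $b$ in $\tau(b)$ has degree zero, so $t_b\in F$. Computing the traces of $\tau$ in each degree, we get
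\[
K_M=\sum_i(-1)^i\sum_{b\in\mathcal B_i}t_b\,L^{\deg b},
\]
in multi-index notation. This proves the first assertion.

Regard $S$ as an $R$-algebra through evaluation at $u$. For homogeneous $r\in R$ we have $(\sigma^*r)(u)=\lambda^{\deg r}r(u)$. Therefore the rule
\[
\tau_S(x\otimes s)=\lambda^{-\deg x}\,\tau(x)\otimes s\qquad(x\text{ homogeneous})
\]
defines an $S$-linear chain map of $C_\bullet\otimes_RS$. Its alternating sum of traces is
\[
\sum_i(-1)^i\sum_{b\in\mathcal B_i}t_b\,\lambda^{-\deg b}=K_M(\lambda_1^{-1},\ldots,\lambda_m^{-1}).
\]
Since $\phi M=0$, multiplication by $\phi$ on $C_\bullet$ equals $\delta h+h\delta$ for some $R$-linear homotopy $h$. Hence $\phi(u)\tau_S=\delta h\tau_S+h\delta\tau_S$. As $\tau_S$ commutes with $\delta$, the trace of $\delta h\tau_S$ on $C_i\otimes_R S$ equals the trace of $h\delta\tau_S$ on $C_{i+1}\otimes_R S$. So the alternating sum of the traces of $\phi(u)\tau_S$ is zero.
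\end{proof}

The series $H_M$ only depends on the invariant part of the support of $M$, in the following sense.

\begin{lemma}\label{filtration}
For every equivariant module $M$ there exist equivariant modules $N_1,\ldots,N_r$ such that $H_M=\sum_\nu H_{N_\nu}$ and each $N_\nu$ is annihilated by a graded $\sigma^*$-invariant prime ideal of $R[z]$ containing the annihilator of $M$.
\end{lemma}

\begin{proof}
Let $M\neq0$ and let $\qq$ be maximal among the associated primes of $M$. This ideal is graded, so $N=\{x\in M\mid \qq x=0\}$ is a nonzero graded submodule. By maximality, every nonzero element of $N$ has annihilator exactly $\qq$.

If $\qq$ is invariant, then $N$ is an equivariant submodule of the required kind, and $H_M=H_N+H_{M/N}$.

Otherwise the primes $\qq_i=(\sigma^*)^i\qq$, $0\le i<p$, are distinct, and none contains another. An element of $N\cap\sum_{i\neq0}(\sigma^*)^iN$ is annihilated by $\bigcap_{i\ne0}\qq_i\not\subseteq\qq$, so it is zero. Thus the sum $N'=\sum_i(\sigma^*)^iN$ is direct. Since $\sigma^*$ permutes its summands cyclically, $H_{N'}=0$ and $H_M=H_{M/N'}$.

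In both cases we continue with the quotient. The process ends because $M$ is Noetherian.
\end{proof}

\section{Main theorem}\label{s4}

In this section we assume that we are in case (a) or (b) of Theorem \ref{main}. Define
\[
g=f\ \text{ in case (a)},\qquad g=f-\tfrac1p\tr(f)I\ \text{ in case (b)}.
\]
Set $\kappa=2$ if $\tr(g)$ vanishes identically on $A^m$, and $\kappa=1$ otherwise. We write $c_k(x)$ for the $k$th elementary symmetric function of the eigenvalues of a matrix $x$.

\begin{proposition}\label{invariant}
There exists a $\dd$ with $|\dd|=0$ such that, for all $\alpha_\kappa,\ldots,\alpha_{p-1}\in F$, the set
\[
\{u\in U_\dd\mid c_k(g(u))=\alpha_k\text{ for }k=\kappa,\ldots,p-1\}
\]
contains a nonempty irreducible closed $\sigma$-invariant subset.
\end{proposition}

\begin{proof}
We first choose $\dd$. The diagonal matrices in the span of $f(A)$ form the space $\sum_{|\dd|=0}W_\dd$. In case (b) we take any $\dd$ with $|\dd|=0$ and $g(U_\dd)\neq0$. In case (a) this space has dimension $p+1-\kappa$, while $\sigma-1$ acts on $A_0$ as a single nilpotent Jordan block. So we can take $\dd$ with $|\dd|=0$ and
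\begin{equation}\label{choice}
(\sigma-1)^{p-\kappa}W_\dd\neq0 .
\end{equation}

The elements
\[
q_k=c_k(g)-\alpha_kz^k\in R[z],\qquad k=\kappa,\ldots,p-1,
\]
are fixed by $\sigma^*$ and have degree $(k,\ldots,k)$. The homology modules $M_i$ of their Koszul complex are therefore equivariant modules, and they are annihilated by all $q_k$. By \eqref{HR},
\[
\sum_i(-1)^iH_{M_i}=\Theta(L_1\cdots L_m)\,H_R,\qquad\text{where}\quad \Theta(T)=\frac1{1-T}\prod_{k=\kappa}^{p-1}(1-T^k).
\]
Note that
\begin{equation}\label{theta}
\Theta(T)=(1-T)^{p-1-\kappa}\,\theta(T),\qquad \theta\in\Z[T],\quad \theta(1)=(p-1)!\,.
\end{equation}
Lemma \ref{filtration} gives
\[
\Theta(L_1\cdots L_m)\,H_R=\sum_\nu\pm H_{N_\nu},
\]
where each $N_\nu$ is annihilated by a graded invariant prime $\qq_\nu$ containing all $q_k$.

Suppose that $z\notin\qq_\nu$ for some $\nu$, and let $V\subseteq U_\dd\times F$ be the zero set of $\qq_\nu$. Then $Y=\{u\mid(u,1)\in V\}$ is closed and $\sigma$-invariant, and $c_k(g)=\alpha_k$ on $Y$. Since $\qq_\nu$ is graded, $Y$ is the image of the nonempty irreducible set $V\cap\{z\neq0\}$ under the map $(u,z)\mapsto(z^{-1}u_1,u_2,\ldots,u_m)$. So $Y$ is irreducible, as required.

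It remains to exclude the possibility that $z\in\qq_\nu$ for all $\nu$. Assume that this holds. Then
\begin{equation}\label{identity}
\Theta(L_1\cdots L_m)=\sum_\nu\pm K_{N_\nu}.
\end{equation}
On the zero set of $\qq_\nu\cap R$ we have $c_1(g)=\cdots=c_{p-1}(g)=0$. The diagonal matrices with characteristic polynomial of the form $T^p-c$ constitute a finite union of lines, which in case (a) is just $FI$. By irreducibility, $g$ maps this zero set into one of these lines, say $\ell_\nu$. By the Nullstellensatz, $\psi\circ g\in\qq_\nu$ for every linear functional $\psi$ on $A_0$ that vanishes on $\ell_\nu$. Hence, for $S$, $u_j$ and $\lambda_j$ as in Lemma \ref{trace},
\begin{equation}\label{line}
K_{N_\nu}(\lambda_1^{-1},\ldots,\lambda_m^{-1})\,g(u)\in\ell_\nu\otimes S .
\end{equation}
We will apply this to
\begin{equation}\label{eigen}
u_j=\sum_{i=0}^{p-1}\lambda_j^{-i}e_{i,i+d_j},\qquad\text{where }\lambda_j^p=1 .
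\end{equation}
These elements satisfy $\sigma u_j=\lambda_ju_j$, and so $\sigma g(u)=\lambda_1\cdots\lambda_m\,g(u)$.

\smallskip
\emph{Case} (a). Let $S=F[\lambda_1,\ldots,\lambda_m]/(\lambda_1^p-1,\ldots,\lambda_m^p-1)$. From \eqref{identity} and \eqref{line} we obtain
\[
\Theta(\sigma^{-1})g(u)=\Theta(\lambda_1^{-1}\cdots\lambda_m^{-1})\,g(u)\in FI\otimes S .
\]
The coefficients of $g(u)$ with respect to the monomial basis of $S$ are the values of $f$ on the tuples of matrix units in $U_\dd$, and these span $W_\dd$. Therefore $\Theta(\sigma^{-1})W_\dd\subseteq FI$. Applying $1-\sigma^{-1}$ and using \eqref{theta}, we get
\[
(1-\sigma^{-1})^{p-\kappa}\,\theta(\sigma^{-1})W_\dd=0 .
\]
The operator $\theta(\sigma^{-1})$ is invertible, because $\sigma$ is unipotent and $\theta(1)\neq0$ in $F$. This contradicts \eqref{choice}.

\smallskip
\emph{Case} (b). Here $\kappa=2$, and we take $S=F$. For $b\in\Z^m$ let $u^{(b)}$ be the tuple \eqref{eigen} with $\lambda_j=\zeta^{b_j}$. As $b_j$ runs through the residues modulo $p$, the matrices $u_j^{(b)}$ form a basis of $A_{d_j}$. So $g(u^{(b)})\neq0$ for some $b$. This matrix is an eigenvector of $\sigma$ with eigenvalue $\zeta^s$, where $s=b_1+\cdots+b_m$. It is diagonal and not scalar, hence $p\nmid s$.

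For $r=1,\ldots,p-1$, there is an $F_0$-automorphism of $F_0(\zeta)$ that sends $\zeta$ to $\zeta^r$. It sends $g(u^{(b)})$ to $g(u^{(rb)})$. Thus the $p-1$ matrices $g(u^{(rb)})$ are nonzero eigenvectors of $\sigma$ with distinct eigenvalues, and at most one of them lies on $\ell_\nu$. By \eqref{line}, the Laurent polynomial
\[
k_\nu(T)=K_{N_\nu}(T^{b_1},\ldots,T^{b_m})\in\Z[\zeta][T,T^{-1}]
\]
vanishes at all primitive $p$th roots of unity, with at most one exception. So either $k_\nu(\zeta)=0$, or $k_\nu$ is divisible in $\Z[\zeta][T,T^{-1}]$ by the monic polynomial $\prod_{r=2}^{p-1}(T-\zeta^r)$. In both cases $k_\nu(\zeta)$ is divisible by $(1-\zeta)^{p-2}$ in $\Z[\zeta]$.

By \eqref{identity}, the same is then true of
\[
\Theta(\zeta^s)=(1-\zeta^s)^{p-3}\,\theta(\zeta^s).
\]
But $1-\zeta^s$ is a unit multiple of the prime element $1-\zeta$, and $\theta(\zeta^s)\equiv(p-1)!\not\equiv0$ modulo $1-\zeta$. This contradiction completes the proof.
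\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a$ be nonderogatory. In case (a) we assume that $a$ lies in the span of $f(A)$, and in case (b) we may assume that $\tr(a)=0$. Put $\alpha_k=c_k(a)$, so that $\alpha_1=0$ if $\kappa=2$. If $\alpha_1=\cdots=\alpha_{p-1}=0$, then $a$ is a value by Lemma \ref{kummer}. So assume that these scalars are not all zero.

By Proposition \ref{invariant}, there is an irreducible closed $\sigma$-invariant set $Y\subseteq U_\dd$ on which $c_k(g)=\alpha_k$ for $k=1,\ldots,p-1$. No element of $g(Y)$ is scalar. Indeed, in case (a) the functions $c_1,\ldots,c_{p-1}$ vanish on all scalar matrices, and in case (b) the only scalar matrix of trace zero is $0$. In particular, Lemma \ref{completion} applies to $Y$.

The function $\det g$ is not constant on $Y$. Otherwise $g(Y)$ would consist of diagonal matrices with a fixed characteristic polynomial. Being finite and irreducible, it would be a single matrix, fixed by $\sigma$ and hence scalar.

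We can therefore choose $u\in Y'$ with $\det g(u)\neq\det a$. Write $f(u)=g(u)+\lambda I$, where $\lambda=0$ in case (a). The characteristic polynomials of $a+\lambda I$ and $f(u)$ differ by a nonzero constant. By Lemma \ref{completion}, $a+\lambda I$ is a value of $f$. If all values of $f$ have trace zero, then $\lambda=0$ in case (b) as well.
\end{proof}

\section{Matrices of size three}\label{s5}

Let $p=3$. A derogatory matrix in $A$ is similar to one of
\[
\lambda I,\qquad \lambda I+e_{12},\qquad \diag(\lambda,\lambda,\mu)\ \text{ with }\lambda\ne\mu .
\]
Before turning to these matrices, we prove two lemmas. The first one is an argument used repeatedly in \cite{KMR1,KMR2}.

\begin{lemma}\label{chain}
Let $G$ be a polynomial map from a product of finite-dimensional vector spaces to a vector space. If $G$ has two linearly independent values, then it takes linearly independent values at two points that differ in only one component.
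\end{lemma}

\begin{proof}
For $(u,u')$ in a nonempty open set, the vectors $G(u)$ and $G(u')$ are independent and all vectors $G(u_1',\ldots,u_j',u_{j+1},\ldots)$ are nonzero. Two consecutive ones among the latter must be independent.
\end{proof}

\begin{lemma}\label{plane}
Let $G$ be a multilinear map on finite-dimensional spaces whose values span a three-dimensional space $W$. Then the elements of $W$ that are not values of $G$ lie in a two-dimensional subspace.
\end{lemma}

\begin{proof}
By Lemma \ref{chain}, after renumbering the arguments we find $v,v'$ such that the map
\[
\Omega(y)=G(v,y)\wedge G(v',y)
\]
is nonzero, where $y$ stands for the remaining arguments. If $G(\,\cdot\,,y)$ is surjective for some $y$, there is nothing to prove. Otherwise, whenever $\Omega(y)\neq0$, the image of $G(\,\cdot\,,y)$ is the plane represented by $\Omega(y)$. Such $y$ are dense and the values of $G$ span $W$, so these planes are not all equal. Applying Lemma \ref{chain} to $\Omega$, we find $y$ and $y'$ that differ in one component and give different planes.

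Define a linear map $\beta\colon M_2(F)\to W$ by sending $e_{11},e_{21},e_{12},e_{22}$ to $G(v,y)$, $G(v',y)$, $G(v,y')$, $G(v',y')$, respectively. It is surjective, and it maps singular matrices to values of $G$. Let $k$ span its kernel. Then $\beta(x)$ is a value of $G$ whenever the polynomial
\[
\det(x+sk)=\det x+s\,b(x)+s^2\det k
\]
in $s$ has a root. Here $b$ is a nonzero linear functional with $b(k)=2\det k$. If $\det k\ne0$, a root always exists. If $\det k=0$, a root exists unless $\beta(x)$ lies in the plane $\beta(\ker b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
If all values of $f$ are scalar, its image is $\{0\}$ or $FI$. So let $f$ be noncentral. By Theorem \ref{main}(a), it suffices to consider the derogatory matrices in the span of $f(A)$.

\smallskip
\emph{The matrices $a=\diag(\lambda,\lambda,\mu)$ with $\lambda\neq\mu$.} Since $\tr(a)=\mu-\lambda\neq0$, we only need to consider the case where $f(A)$ spans $A$. For $x\in A_0$ we have $(\sigma-1)^2x=\tr(x)I$. So if $\tr(x)\ne0$, then $x$, $\sigma x$, $\sigma^2x$ span $A_0$. It follows that $W_\dd=A_0$ for some $\dd$. If $a\notin f(U_\dd)$, then none of $a$, $\sigma a$, $\sigma^2a$ belongs to $f(U_\dd)$. These matrices span $A_0$, which contradicts Lemma \ref{plane}.

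\smallskip
For the other two types we identify $A$ with the algebra of linear operators on $B=F[x]/(x^3)$, and $B$ with the subalgebra of multiplication operators. In characteristic $3$ the derivation $\partial=d/dx$ is well defined on $B$. We have $[\partial,x]=I$ and $x^3=\partial^3=0$. The operators $x^i\partial^k$, $0\le i,k\le2$, form a basis of $A$, and the centralizer of $x$ is $B$.

\smallskip
\emph{The matrices $\lambda I$.} The maps $\ad x$ and $\ad\partial$ commute and are nilpotent. Start from a tuple $u$ with $f(u)\neq0$, and keep applying one of these two maps to one of the arguments as long as this can be done without making the value zero. The process terminates. By \eqref{leibniz}, the final value commutes with $x$ and $\partial$, so it is a nonzero scalar matrix.

\smallskip
\emph{The matrices $\lambda I+e_{12}$.} Since $e_{12}$ is a value, let $\lambda\neq0$. Put $\mathcal D_{-1}=0$ and $\mathcal D_k=B+B\partial+\cdots+B\partial^k$ for $k=0,1,2$. Then $\mathcal D_2=A$ and
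\[
[B,\mathcal D_k]\subseteq\mathcal D_{k-1},\qquad [B\partial,\mathcal D_k]\subseteq\mathcal D_k .
\]
Choose $U=\mathcal D_{k_1}\times\cdots\times\mathcal D_{k_m}$ with $f(U)\not\subseteq FI$ and with $k_1+\cdots+k_m$ minimal. Let $y\in f(U)$. By minimality and \eqref{leibniz}, $[b,y]$ is scalar for every $b\in B$. If $[x,y]=\gamma I$, then $[x^2,y]=2\gamma x$, which forces $\gamma=0$. Thus $y\in B$. We can therefore write
\[
f(u)=a_0(u)I+a_1(u)x+a_2(u)x^2,\qquad u\in U,
\]
with multilinear forms $a_i$ on $U$, where $a_1$ and $a_2$ are not both zero. By \eqref{leibniz}, $[x^2\partial,f(u)]=a_1(u)x^2$ lies in the span of $f(U)$. Hence $a_2\ne0$.

Let $\Delta$ be the derivation of the algebra of polynomial functions on $U$ that differentiates at $u$ in the direction $([\partial,u_1],\ldots,[\partial,u_m])$. It preserves the degree in each argument. Moreover $\Delta^3=0$, since $\Delta^3$ is a derivation that vanishes on linear functions. By \eqref{leibniz},
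\[
\Delta a_0=a_1,\qquad \Delta a_1=2a_2\neq0 .
\]
So $a_1=PQ$ for some irreducible $P$ with $\Delta P\neq0$. Since $\Delta$ is nilpotent and preserves degrees, $P$ does not divide $\Delta P$. Nor does it divide $Q$, as $a_1$ is squarefree. Therefore $P$ does not divide
\[
2a_2=(\Delta P)Q+P\,\Delta Q .
\]
If $a_0=PQ'$, the same computation shows that $P$ does not divide $\Delta a_0=a_1$, which is absurd. Hence $P$ divides neither $a_0$ nor $a_2$, and there exists a $u\in U$ with $P(u)=0$ and $a_0(u)a_2(u)\neq0$. The value $a_0(u)I+a_2(u)x^2$ is similar to $a_0(u)I+e_{12}$. A suitable scalar multiple of it is similar to $\lambda I+e_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $\omega\in F$ be a primitive cube root of unity, let $h_\pm=\diag(1,\omega^{\pm1},\omega^{\pm2})$, and let $E=Fh_++Fh_-$ be the plane of trace zero diagonal matrices. Choose $\dd$ with $|\dd|=0$ and $W_\dd\not\subseteq FI$. On $U_\dd$ write
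\[
f=tI+\phi_+h_++\phi_-h_- .
\]
Take an $F_0$-automorphism $\iota$ of $F$ with $\iota(\omega)=\omega^2$, and let it act on the coefficients of the elements of $R$, written as polynomials in the matrix entries. It fixes $t$ and interchanges $\phi_+$ and $\phi_-$. So both $\phi_+$ and $\phi_-$ are nonzero.

If $t=0$, put $Y=U_\dd$. If $t\neq0$, then $t$ and $\phi_+$ are eigenvectors of $\sigma^*$ with different eigenvalues, so they are not proportional. Hence some irreducible factor $P$ of $t$ does not divide $\phi_+$. Both $\sigma^*$ and $\iota$ fix $t$ and preserve degrees, so they map $P$ to scalar multiples of itself. In particular, $P$ does not divide $\phi_-$. In this case let $Y$ be the zero set of $P$.

In either case $Y$ is irreducible and $\sigma$-invariant, $f(Y)\subseteq E$, and $\phi_+\phi_-$ does not vanish identically on $Y$. The closure of $f(Y)$ is an irreducible $\sigma$-invariant cone, and the only invariant lines in $E$ are $Fh_\pm$. Thus $f(Y)$ is dense in $E$.

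Let $a\in\slo{3}$ be nonderogatory. If $c_2(a)=0$, then $a$ is a value by Lemma \ref{kummer}. Otherwise, take $Y'$ from Lemma \ref{completion}. By density, there is a $u\in Y'$ such that $c_2(f(u))\neq0$ and the function $c_3^2/c_2^3$ takes different values at $f(u)$ and at $a$. Choose $s\neq0$ with $c_2(sa)=c_2(f(u))$. Then $c_3(sa)\neq c_3(f(u))$, so $sa$, and hence $a$, is a value.

Since $e_{12}$ is a value, it remains to treat $a=\diag(1,1,-2)$. If $t=0$, let $G$ be the restriction of $f$ to $U_\dd$. Otherwise, renumber the arguments so that $P$ depends on the first one, and put
\[
G(v,v',y)=f\bigl(P(v',y)v-P(v,y)v',\,y\bigr),
\]
where $v,v'\in A_{d_1}$ and $y$ stands for the remaining arguments. The tuples substituted into $f$ here lie in $Y$, and they include all $(u_1,y)\in Y$ with $P(\,\cdot\,,y)\neq0$. So in both cases the values of $G$ are values of $f$, and they are dense in $E$.

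The map $G$ is homogeneous of degree one or two in each argument. By Lemma \ref{chain}, we can fix all arguments but one, and restrict that one to a plane, so that $G$ is given by two linearly independent binary forms of the same degree, which is at most two. These forms have at most one common zero in $\mathbb P^1$. After cancelling their common factor they define a surjective map $\mathbb P^1\to\mathbb P(E)$. Therefore every line in $E$, with at most one exception, contains a nonzero value of $G$. The matrices $a$, $\sigma a$, $\sigma^2a$ are similar and span three different lines. Hence $a$ is a value of $f$.
\end{proof}

\end{document}
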